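\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\lS}{\lambda\text{-}\mathbf{\Sigma}}
\newcommand{\lP}{\lambda\text{-}\mathbf{\Pi}}
\newcommand{\Ord}{\mathrm{Ord}}
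\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Kond\^o's Theorem at Singular Cardinals\\ of Countable Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be a singular strong limit cardinal of countable cofinality,
and suppose that $L[z]$ computes $\lambda^+$ correctly for some
$z\subseteq\lambda$. We prove that the $\lambda$-coanalytic sets have the
scale property, so that every $\lambda$-coanalytic relation is uniformized
by a $\lambda$-coanalytic function. In particular, if $0^\#$ does not exist,
then Kond\^o's theorem holds at all such cardinals.
\end{abstract}

\section{Introduction}

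Kond\^o's theorem \cite{Kondo} says that every coanalytic relation on the
reals has a coanalytic uniformization. Its proof led to the notion of a
scale. We study both properties on the space $\Nn={}^\omega\lambda$, with
the product of the discrete topologies. Throughout, $\lambda$ is an
uncountable strong limit cardinal of cofinality $\omega$, for instance
$\beth_\omega$. A subset of $\Nn$ is \emph{$\lambda$-analytic}, or
$\lS^1_1$, if it is the projection of a closed subset of $\Nn^2$. The
complements of these sets are called \emph{$\lambda$-coanalytic}, or
$\lP^1_1$, and the projections of $\lP^1_1$ sets are called $\lS^1_2$.

\begin{definition}\label{def:properties}
Let $\Gamma$ be one of these pointclasses and let $U\in\Gamma$.
\begin{enumerate}[label=(\arabic*)]
\item A map $\varphi\colon U\to\Ord$ is a \emph{$\Gamma$-norm} if both of
the relations
\begin{align*}
x\leq^*_\varphi y&\iff x\in U\ \wedge\ (y\notin U\ \vee\ \varphi(x)\leq\varphi(y)),\\
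x<^*_\varphi y&\iff x\in U\ \wedge\ (y\notin U\ \vee\ \varphi(x)<\varphi(y))
\end{align*}
are in $\Gamma$.
\item A \emph{$\Gamma$-scale} on $U$ is a sequence $(\varphi_n:n<\omega)$ of
$\Gamma$-norms with the following \emph{limit property}. If $x_i\in U$,
$x_i\to x$, and for every $n$ the sequence $(\varphi_n(x_i):i<\omega)$ has
an eventual value $\mu_n$, then $x\in U$ and $\varphi_n(x)\leq\mu_n$ for all
$n$. The class $\Gamma$ has the \emph{scale property} if each of its members
carries a $\Gamma$-scale.
\item $\Gamma$ has the \emph{uniformization property} if every
$R\subseteq\Nn^2$ in $\Gamma$ contains the graph of a function which has the
same domain as $R$ and whose graph is in $\Gamma$.
\end{enumerate}
\end{definition}

A large part of the classical theory survives at $\lambda$. An analogue of
the Suslin--Kleene theorem goes back to Chang and Moschovakis \cite{CM}, and
the subject was revived by Woodin's work on the axiom $\mathsf{I0}$
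\cite{Woodin}. It is developed systematically by Dimonte and Motto Ros
\cite{DMR}. They prove, among other things, the Lusin separation theorem, the
existence of $\lP^1_1$-norms, and uniformization theorems for
$\lambda$-Borel sets with countable or compact sections. The perfect set
property for $\lP^1_1$ and $\lS^1_2$ sets is studied in \cite{DMR,LM,BDM}.

Scales are missing from this list. The classical scale on a coanalytic set
has one norm for each node of a well-founded tree, namely the rank of that
node. At $\lambda$ the tree has $\lambda$ nodes, but a scale still has only
$\omega$ norms. Accordingly, the labels of the Shoenfield tree of
\cite[Section~5.8]{DMR} are sequences of ordinals of length less than
$\lambda$, rather than ordinals. Dimonte and Motto Ros point out there that a
definable representation of $\lambda$-coanalytic sets as $\lambda^+$-Souslin
sets would be desirable for a theory of scales. We know of no published
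proof of the scale property or of the uniformization property for $\lP^1_1$
at any uncountable $\lambda$, even under $V=L$.

We prove both properties under a hypothesis which is the analogue of
``$\omega_1^{L[z]}=\omega_1$ for some real $z$''.

\begin{theorem}\label{thm:main}
Suppose that $(\lambda^+)^{L[z]}=\lambda^+$ for some $z\subseteq\lambda$.
Then the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $\lP^1_1$ has the scale property.
\item $\lP^1_1$ has the uniformization property.
\item $\lS^1_2$ has the uniformization property.
\item Every $\lS^1_2$ set is the projection of a tree on
$\lambda\times\lambda^+$ which is definable over $H(\lambda^+)$ from a subset
of $\lambda$.
\end{enumerate}
\end{theorem}

The generalized Cantor space ${}^\lambda2$ with the bounded topology is
homeomorphic to $\Nn$ \cite{DMR}, so the theorem applies to it as well. The
hypothesis follows from the non-existence of $0^\#$, but it is also
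compatible with very large cardinals below $\lambda$.

\begin{corollary}\label{cor:main}
\begin{enumerate}[label=(\arabic*)]
\item If some bounded subset of $\lambda$ has no sharp, then the conclusions
of Theorem~\ref{thm:main} hold. In particular, in $L$ and in each of its
set-generic extensions, they hold at every singular strong limit cardinal of
countable cofinality.
\item For every $w\subseteq\lambda$ there is an inner model which contains
$H(\lambda)$ and $w$, in which $\lambda$ is a strong limit cardinal of
countable cofinality, and in which the conclusions of Theorem~\ref{thm:main}
hold.
\end{enumerate}
\end{corollary}

Thus Kond\^o's theorem at $\lambda$ is consistent relative to $\ZFC$, and a
counterexample requires large cardinals. We do not decide whether it is
provable in $\ZFC$ alone; see Section~\ref{sec:questions}.

The substance of Theorem~\ref{thm:main} is in (1) and (2). For (3) and (4) it
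would be enough to use, for each $\nu<\lambda^+$, the least surjection of
$\lambda$ onto $\nu$ in $L[z]$. This does not give coanalytic norms. Such a
norm has to be computed inside the least admissible set containing the point
$x$, and the least surjection onto the rank of $x$ may be constructed much
later. We show that this admissible set can nevertheless write the rank of
$x$ as a \emph{countable} union of sets of size less than $\lambda$, all of
which it sees to be in $L[z]$ (Proposition~\ref{prop:covering}). The norms
record these countably many sets, together with fragments of the theory of a
suitable level of $L[z,x]$.

Magidor \cite{Magidor} showed that, if $0^\#$ does not exist, then
sufficiently closed sets of ordinals are countable unions of constructible
sets. The closest earlier work to Proposition~\ref{prop:covering} is that of
S.~Friedman \cite{Friedman}. Assuming $V=L$, he used an effective version of
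Jensen's covering lemma to characterize the ordinals which are least
admissible relative to a subset of a singular cardinal. Our proposition is a
form of the same phenomenon. We prove it in full, since we need it for
arbitrary $z$ and for points $x$ outside $L[z]$. The pigeonhole argument of
Lemma~\ref{lem:chain} is of the kind used in \cite{FriedmanPost}, and norms
defined from the theories of minimal structures are familiar from the
classical theory; see, for instance, \cite{Schlutzenberg}.

\subsection*{Organization}

Section~\ref{sec:facts} contains the background on scales, admissible sets
and fine structure. The covering result is proved in
Section~\ref{sec:covering}, and the norms are defined in
Section~\ref{sec:norms}. In Section~\ref{sec:verification} we check that they
form a $\lP^1_1$-scale and deduce Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}. Section~\ref{sec:questions} lists what remains
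open.

\subsection*{Notation}

We work in $\ZFC$. Fix an increasing sequence $(\lambda_n:n<\omega)$ of
infinite cardinals with supremum $\lambda$, and put $H:=H(\lambda)$. Since
$\lambda$ is a strong limit, $|H|=\lambda$. Finite powers of $\Nn$ are
identified with $\Nn$ by interleaving. For a tree $T$ on
$\lambda\times\lambda$ and $x\in\Nn$ let
\[
T_x:=\{s\in{}^{<\omega}\lambda:(x\res\lh(s),s)\in T\}.
\]
The $\lP^1_1$ sets are the sets of the form
$\{x:T_x\text{ is well-founded}\}$. The class $\lP^1_1$ contains the clopen
sets and is closed under countable unions and intersections, continuous
preimages, and universal quantification over $\Nn$.

A point $x\in\Nn$ is also regarded as a subset of $\omega\times\lambda$. For
$z\subseteq\lambda$, the canonical well-orders of $L[z]$ and $L[z,x]$ are
denoted by $<_z$ and $<_{z,x}$. Every level of the respective hierarchy is an
initial segment of the respective order. We put
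\[
\alpha(x):=\min\{\alpha>\lambda:L_\alpha[z,x]\text{ is admissible}\},
\qquad A_x:=L_{\alpha(x)}[z,x].
\]
The parameter $z$ will always be clear from the context. The set $A_x$ has
size $\lambda$, and it is the smallest admissible set with elements
$\lambda$, $z$ and $x$.

\section{Scales, admissible sets and fine structure}\label{sec:facts}

The results of this section are known. We include those proofs which depend
on the setting.

\subsection{Scales and uniformization}

\begin{fact}\label{fact:scale-unif}
If $\lP^1_1$ has the scale property, then $\lP^1_1$ and $\lS^1_2$ have the
uniformization property.
\end{fact}

\begin{proof}
This is the classical argument; see \cite[Section~4E]{Moschovakis}. Let
$(\varphi_n)$ be a $\lP^1_1$-scale on $R\subseteq\Nn^2$. For $(x,y)\in R$ put
\[
\psi_n(x,y):=\la\varphi_0(x,y),y(0),\dots,\varphi_n(x,y),y(n)\ra,
\]
and compare these tuples lexicographically. The relation $\leq^*_{\psi_n}$ is
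a finite positive combination of the relations $\leq^*_{\varphi_m}$,
$<^*_{\varphi_m}$ and of clopen conditions. Hence
\[
R^*:=\{(x,y):\forall n\ \forall y'\ (x,y)\leq^*_{\psi_n}(x,y')\}
\]
is a $\lP^1_1$ subset of $R$. Each section of $R^*$ has at most one element,
because $\psi_n(x,y)$ determines $y(n)$.

Suppose the section $R_x$ is nonempty, and choose $y_n\in R_x$ with
$\psi_n(x,y_n)$ minimal. For $n\geq m$ the value $\psi_m(x,y_n)$ is minimal
too, so it does not depend on $n$. Thus the $y_n$ converge to some $y$. By
the limit property $(x,y)\in R$ and $\psi_m(x,y)\leq\psi_m(x,y_m)$ for all
$m$, so $(x,y)\in R^*$.

A $\lS^1_2$ relation has the form $\exists w\,P(x,y,w)$ with $P\in\lP^1_1$.
Uniformize $P$ in the variable $(y,w)$ and project.
\end{proof}

\subsection{The next admissible set}

\begin{fact}[{see \cite{Barwise}}]\label{fact:admissible}
\begin{enumerate}[label=(\alph*)]
\item The well-founded part of a model of $\KP$ is admissible.
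\item If a well-founded relation belongs to an admissible set, then so do its
rank function and its Mostowski collapse.
\item Every nonempty element of $A_x$ is the range of a function on $\lambda$
which belongs to $A_x$.
\end{enumerate}
\end{fact}

For (c), note that otherwise $\lambda$ would have a successor cardinal
$\kappa$ in $A_x$. Then $L_\kappa[z,x]$ would be admissible, although
$\lambda<\kappa<\alpha(x)$.

The next lemma is one half of the usual description of coanalytic sets by the
next admissible set; compare \cite{CM,BGM}.

\begin{lemma}\label{lem:sigma1}
For $z\subseteq\lambda$ and a $\Sigma_1$ formula $\theta$, the set
$\{x\in\Nn:A_x\models\theta(\lambda,z,x)\}$ is $\lP^1_1$.
\end{lemma}

\begin{proof}
We first show that, for a countable first-order theory $\Sigma$, the set of
all $x$ such that $(\lambda,<,z,x)$ expands to a model of $\Sigma$ is
$\lS^1_1$. After Skolemization we may assume that $\Sigma$ is universal and
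that the additional symbols are function symbols $f_0,f_1,\dots$. Describe an
expansion by the sequence $(w_n)\in{}^\omega H$, where $w_n$ records, for
each $i\leq n$ and each tuple $\vec u$ from $\lambda_n$,
\begin{itemize}
\item the least $m$ with $f_i(\vec u)<\lambda_m$, and
\item the value $f_i(\vec u)$, provided that $m\leq n$.
\end{itemize}
The sequences which describe expansions form a closed subset of
${}^\omega H$. Every instance of an axiom is decided by finitely many $w_n$
and finitely many values of $x$. So the pairs $(x,(w_n))$ which describe
models of $\Sigma$ form a closed set. Since $|H|=\lambda$, its projection is
$\lS^1_1$.

Now $A_x\not\models\theta(\lambda,z,x)$ if and only if there are a model of
$\KP+\neg\theta(a,b,c)$ with universe $\lambda$ and an isomorphism of
$(\lambda,<)$ onto the ordinal $a$ of this model under which $z$ and $x$
correspond to $b$ and $c$. For the forward direction take a copy of $A_x$.
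Conversely, the well-founded part of such a model is an admissible set
containing $\lambda$, $z$ and $x$. The model is therefore an end extension of
$A_x$, and $\Sigma_1$ statements persist to end extensions. By the first
paragraph, the existence of such a model is a $\lS^1_1$ condition on $x$.
\end{proof}

\subsection{The constructible hierarchy above $\lambda$}

For $z\subseteq\lambda$, $x\in\Nn$ and a limit ordinal $\beta>\lambda$ let
$\Mm_\beta(x):=(L_\beta[z,x],\in,z,x)$. We call these structures
\emph{levels}.

\begin{fact}[{see \cite{Devlin}}]\label{fact:levels}
There is a sentence whose transitive models $(N,\in,z,x)$ with $\lambda\in N$
are exactly the levels. The maps $\gamma\mapsto L_\gamma[z,x]$ and
$\gamma\mapsto L_\gamma[z]$, for $\gamma<\beta$, and the restrictions of
$<_{z,x}$ to $L_\beta[z,x]$ and of $<_z$ to $L_\beta[z]$ are defined over
$\Mm_\beta(x)$ by formulas which do not depend on $\beta$, $z$ or $x$.
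\end{fact}

Write $J_\beta$ for the levels of Jensen's hierarchy for $L[z]$, indexed by
limit ordinals so that $J_\beta\cap\Ord=\beta$. Each $J_\beta$ is the
increasing union of the transitive sets $S_\eta\in J_\beta$, $\eta<\beta$, of
the auxiliary hierarchy. If $L_\beta[z]$ is admissible, then
$J_\beta=L_\beta[z]$. Since $z\subseteq\lambda$, the fine structure theory of
$L$ applies to $L[z]$ when all ordinals below $\lambda$ are treated as
constants. We use it in the following form.

\begin{fact}[Jensen \cite{Jensen}; see also \cite{SZ}]\label{fact:fine}
Let $\lambda<\nu<\beta$, where $\beta$ is a limit ordinal.
\begin{enumerate}[label=(\alph*)]
\item If $\nu$ is a cardinal in $J_\beta$, then every bounded subset of $\nu$
in $J_\beta$ belongs to $J_\nu$.
\item Suppose that $J_{\beta+\omega}\setminus J_\beta$ contains a subset of
$\nu$. Then there are an amenable structure $M=(J_\rho,\in,z,B)$ and an
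ordinal $\gamma$ with $\lambda\leq\gamma\leq\nu<\rho\leq\beta$, a partial
function $h$ from $\gamma$ onto $J_\rho$, and a set $t\subseteq\gamma$ such
that:
\begin{enumerate}[label=(\roman*)]
\item $h$ and $t$ are $\Sigma_1$-definable over $M$ with parameters;
\item if $\gamma>\lambda$, then $t\cap\delta\in J_\rho$ for all
$\delta<\gamma$;
\item every admissible set which contains $\lambda$, $z$ and $t$ contains
$J_\beta$.
\end{enumerate}
\end{enumerate}
\end{fact}

Part (a) is acceptability. For (b), take $n$ with
$\rho_{n+1}\leq\nu<\rho_n$, where $\rho_0=\beta$ and
$\rho_1,\rho_2,\dots\geq\lambda$ are the projecta of $J_\beta$ relative to
the constants. Then $M$ is the $n$-th standard reduct, $\gamma=\rho_{n+1}$,
the map $h$ is given by the $\Sigma_1$ Skolem function of $M$ and the standard
parameter, and $t$ is the standard code of $M$, written as a subset of
$\gamma$. By soundness, $J_\beta$ is recovered from $t$ by forming and
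collapsing $n+1$ well-founded term models. So (iii) follows from
Fact~\ref{fact:admissible}(b).

\section{Covering in the next admissible set}\label{sec:covering}

From now on we assume the hypothesis of Theorem~\ref{thm:main}, witnessed by
$z_0\subseteq\lambda$. We fix a tree $T$ on $\lambda\times\lambda$ and put
\[
U:=\{x\in\Nn:T_x\text{ is well-founded}\}.
\]
Fix a bijection $\pi\colon\lambda\to H$, and let $\lhd$ be the well-order of
$H$ which it induces. Let $z\subseteq\lambda$ code, by G\"odel pairing, the
set $z_0$, the tree $T$, the sequence $(\lambda_n)$ and the relation
$\{(\xi,\eta):\pi(\xi)\in\pi(\eta)\}$. Then:
\begin{enumerate}[label=(Z\arabic*)]
\item $(\lambda^+)^{L[z]}=\lambda^+$.
\item $T$ is definable over $(L_\lambda[z],\in,z)$ without parameters.
\item Every admissible set containing $\lambda$ and $z$ contains $\pi$, $H$,
$\lhd$ and $(\lambda_n)$, and these objects are uniformly
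$\Sigma_1$-definable in it from $\lambda$ and $z$.
\end{enumerate}
Here (Z3) holds by Fact~\ref{fact:admissible}(b).

\begin{definition}
A \emph{small function} is a function whose domain is an ordinal less than
$\lambda$. A \emph{cover} of a set $Y$ is a sequence $c=(c(j):j<\omega)$ of
small functions with $Y\subseteq\bigcup_{j<\omega}\ran c(j)$. It is a cover
\emph{from} $X$ if $c(j)\in X$ for all $j$.
\end{definition}

\begin{proposition}\label{prop:covering}
Let $x\in\Nn$ and $\nu<\alpha(x)$. There is $\eta<\alpha(x)$ such that $A_x$
contains a cover of $L_\nu[z]$ from $L_\eta[z]$.
\end{proposition}

For the rest of this section fix $x$, and write $\alpha:=\alpha(x)$ and
$A:=A_x$. The set $J_\alpha=L_\alpha[z]$ is admissible and included in $A$.
By (Z3), every bounded subset of $\lambda$ belongs to $A$. This has the
following consequence.

\begin{lemma}\label{lem:chain}
Let $X\in A$, let $\kappa$ be regular and uncountable, and let
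$(t_\xi:\xi<\kappa)$ be a $\subseteq$-increasing sequence of elements of $X$,
which need not belong to $A$. Then $\bigcup_{\xi<\kappa}t_\xi\in A$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:admissible}(c) there is a surjection $e\colon\lambda\to X$
in $A$. Choose $i_\xi<\lambda$ with $e(i_\xi)=t_\xi$. Since
$\cf(\kappa)>\omega$, there is $n$ such that $i_\xi<\lambda_n$ for cofinally
many $\xi$. The set $I:=\{i_\xi:\xi<\kappa\}\cap\lambda_n$ belongs to $A$,
and $\bigcup_{\xi<\kappa}t_\xi=\bigcup_{i\in I}e(i)$.
\end{proof}

We first find covers in $V$, and afterwards move them into $A$.

\begin{lemma}\label{lem:external}
Every ordinal $\nu<\alpha$ has a cover from $J_\alpha$.
\end{lemma}

\begin{proof}
Call a set \emph{covered} if it has a cover from $J_\alpha$. The ordinal
$\lambda$ is covered, and so is $\{u\}$ for every $u\in J_\alpha$. Subsets and
countable unions of covered sets are covered. If $Y$ is covered and
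$f\in J_\alpha$ is a function, then $f[Y]$ is covered: compose the members of
the cover with $f$, using the value $0$ where the composition is undefined.

Suppose that $\nu<\alpha$ is the least ordinal which is not covered. By these
remarks, $\nu>\lambda$, $\cf(\nu)>\omega$, and $\nu$ is a cardinal in
$J_\alpha$.

\emph{Step 1: The first new subset of $\nu$.} By (Z1), $L[z]$ contains
$\lambda^+$ many subsets of $\lambda$, whereas $|J_\alpha|=\lambda$. So there
is a least limit ordinal $\beta\geq\alpha$ such that
$J_{\beta+\omega}\setminus J_\beta$ contains a subset of $\nu$. Since
$J_\alpha$ contains a bijection between $\nu$ and $\nu\times\nu$, the
minimality of $\beta$ gives
\begin{equation}\label{eq:no-new}
\mathcal P(\nu\times\nu)\cap J_\beta\subseteq J_\alpha.
\end{equation}
In particular $\nu$ is a cardinal in $J_\beta$. By Fact~\ref{fact:fine}(a),
\begin{equation}\label{eq:bounded}
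\text{every bounded subset of $\nu$ in $J_\beta$ belongs to $J_\nu$,
and } J_\nu\in A.
\end{equation}
Let $M$, $\rho$, $\gamma$, $h$ and $t$ be as in Fact~\ref{fact:fine}(b). As
$\beta\geq\alpha$, we have $J_\beta\notin A$. Hence, by clause (iii),
\begin{equation}\label{eq:t}
t\notin A.
\end{equation}

\emph{Step 2: $\gamma<\nu$.} Suppose that $\gamma=\nu$. By clause (ii) and
\eqref{eq:bounded}, $t\cap\delta\in J_\nu$ for every $\delta<\nu$. Since
$\cf(\nu)>\omega$, Lemma~\ref{lem:chain} gives $t\in A$, contrary to
\eqref{eq:t}.

\emph{Step 3: $\cf(\rho)=\omega$.} Choose formulas $\theta_0,\theta_1$ which
are $\Delta_0$ in the language of $M$, with parameters from $M$, such that
\[
\xi\in t\iff M\models\exists w\,\theta_0(w,\xi),\qquad
h(\xi)=u\iff M\models\exists w\,\theta_1(w,\xi,u).
\]
For $\eta<\rho$ put
\begin{align*}
t_\eta&:=\{\xi<\gamma:M\models\exists w\in S_\eta\ \theta_0(w,\xi)\},\\
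h_\eta&:=\{(\xi,\zeta)\in\gamma\times\nu:
          M\models\exists w\in S_\eta\ \theta_1(w,\xi,\zeta)\}.
\end{align*}
These sets belong to $J_\rho\subseteq J_\beta$, because $M$ is amenable and
$\nu<\rho$. They increase with $\eta$, and their unions are $t$ and
$h\cap(\gamma\times\nu)$, respectively. By Step~2 and \eqref{eq:bounded},
every $t_\eta$ lies in $J_\nu$. If $\cf(\rho)$ were uncountable,
Lemma~\ref{lem:chain} would again give $t\in A$.

\emph{Step 4: Covering $\nu$.} Let $(\eta_m:m<\omega)$ be cofinal in $\rho$.
Since $\nu\subseteq\ran h$,
\[
\nu=\bigcup_{m<\omega}h_{\eta_m}[\gamma].
\]
By \eqref{eq:no-new} each $h_{\eta_m}$ is a function in $J_\alpha$, and
$\gamma<\nu$ is covered. So $\nu$ is covered, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:covering}]
We may assume $\nu>0$. The set $L_\nu[z]$ is the image of an ordinal below
$\alpha$ under a function in $J_\alpha$. By Lemma~\ref{lem:external} it
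therefore has a cover $b$ from $J_\alpha$. This sequence need not belong to
$A$.

Let $e\colon\lambda\to L_\nu[z]$ be a surjection in $A$, and fix $n<\omega$.
Define $g\colon\lambda_n\to\omega$ by
\[
g(\xi):=\min\{j:e(\xi)\in\ran b(j)\}.
\]
Then $g\in H\subseteq A$. The functions $b(j)$ witness that
\[
A\models\forall j<\omega\ \exists\eta\ \exists f\in L_\eta[z]\
\bigl(f\text{ is a small function}\ \wedge\ e[g^{-1}\{j\}]\subseteq\ran f\bigr).
\]
By $\Sigma_1$-collection a single $\eta<\alpha$ works for all $j$. Choosing
the $<_z$-least $f$ for each $j$, we obtain in $A$ a cover of $e[\lambda_n]$
from $L_\eta[z]$. As $n$ was arbitrary,
\[
A\models\forall n<\omega\ \exists\eta\ \exists c\
\bigl(c\text{ is a cover of }e[\lambda_n]\text{ from }L_\eta[z]\bigr).
\]
Apply $\Sigma_1$-collection once more to bound the ordinals $\eta$, and choose
the $<_{z,x}$-least suitable $c$ for each $n$. Merging these countably many
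covers gives the required cover of $L_\nu[z]$ in $A$.
\end{proof}

\section{The norms}\label{sec:norms}

\subsection{The level attached to a point}

\begin{definition}\label{def:beta}
For $x\in U$ we define ordinals $\beta_k(x)$ and covers $c^x_k$ by recursion
on $k<\omega$.
\begin{enumerate}[label=(B\arabic*)]
\item $\beta_0(x)$ is the least limit ordinal $\beta>\lambda$ such that
$L_\beta[z,x]$ contains an order-preserving map from $(T_x,\supsetneq)$ into
the ordinals.
\item $\beta_{k+1}(x)$ is the least limit ordinal $\beta>\beta_k(x)$ such that
$L_\beta[z,x]$ contains a cover of $L_{\beta_k(x)}[z]$ from $L_\beta[z]$. The
$<_{z,x}$-least such cover in $L_{\beta_{k+1}(x)}[z,x]$ is denoted by $c^x_k$.
\end{enumerate}
Put $\beta(x):=\sup_k\beta_k(x)$ and $M_x:=\Mm_{\beta(x)}(x)$.
\end{definition}

Let $\Ll$ be the language with the relation symbols $\in$, $\dot Z$, $\dot X$
and with a constant $\dot\xi$ for each $\xi\leq\lambda$. Every level is an
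$\Ll$-structure in the obvious way.

\begin{lemma}\label{lem:level}
\begin{enumerate}[label=(\alph*)]
\item For $x\in U$ the recursion is well defined, and $\beta(x)<\alpha(x)$.
\item For $x\in U$, all the functions $c^x_k(j)$ belong to $L_{\beta(x)}[z]$,
and every element of $L_{\beta(x)}[z]$ has the form $c^x_k(j)(\xi)$ with
$k,j<\omega$ and $\xi<\lambda$.
\item There is an $\Ll$-sentence $\Theta$ such that, for every $x\in\Nn$ and
every limit ordinal $\beta>\lambda$,
\[
\Mm_\beta(x)\models\Theta\iff x\in U\text{ and }\beta=\beta(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\beta_0(x)<\alpha(x)$ by Fact~\ref{fact:admissible}(b). If
$\beta_k(x)<\alpha(x)$, then $\beta_{k+1}(x)$ exists and is less than
$\alpha(x)$ by Proposition~\ref{prop:covering}. The map $k\mapsto\beta_k(x)$
is $\Sigma_1$-definable over $A_x$, so it is bounded in $\alpha(x)$.

(b) This holds because $L_{\beta(x)}[z]=\bigcup_kL_{\beta_k(x)}[z]$.

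(c) By Fact~\ref{fact:levels} and (Z2), every level computes the recursion
(B1)--(B2) correctly as long as the values stay below its height. Let $\Theta$
say that the recursion has a value for every $k<\omega$ and that these values
are cofinal in the ordinals. If $x\notin U$, then no level contains a map as
in (B1).
\end{proof}

\subsection{Theories and bounds}

For each $\Ll$-formula $\psi(v)$ we introduce a \emph{term} $\tau_\psi$. Its
value $\tau_\psi^x$ in $M_x$ is the $<_{z,x}$-least element satisfying $\psi$,
or $\varnothing$ if there is none. By Fact~\ref{fact:levels}, a statement about
terms abbreviates an $\Ll$-sentence, which does not depend on $x$. Let $\Ll_n$
be the sublanguage whose constants are $\dot\lambda$ and the $\dot\xi$ with
$\xi<\lambda_n$. We code syntax so that the set of $\Ll_n$-formulas is an
element of $H$. For $k,j<\omega$ there is an $\Ll_0$-term $\dot c_{k,j}$ whose
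value in $M_x$ is $c^x_k(j)$, for every $x\in U$. We write
$\tau\in L[\dot Z]$ for the sentence which holds in $M_x$ if and only if
$\tau^x\in L_{\beta(x)}[z]$.

\begin{definition}\label{def:data}
Let $x\in U$ and $n<\omega$.
\begin{enumerate}[label=(\arabic*)]
\item $\Th_n(x)$ is the set of $\Ll_n$-sentences which are true in $M_x$.
\item For an $\Ll_n$-term $\tau$ with $\tau^x\in L_{\beta(x)}[z]$, the
\emph{bound} $d^x_n(\tau)$ is the least $m$ such that
\[
\tau^x=c^x_k(j)(\xi)\quad\text{for some }k,j\leq m\text{ and }\xi<\lambda_m.
\]
For all other $\Ll_n$-terms, $d^x_n(\tau):=0$.
\item $D_n(x):=(\Th_n(x),d^x_n)$.
\end{enumerate}
\end{definition}

The bounds exist by Lemma~\ref{lem:level}(b), and $D_n(x)\in H$. Each equation
$\tau=\dot c_{k,j}(\dot\xi)$ in (2) is a sentence of $\Ll_{\max(n,m)}$. Hence
the bounds are determined by the theory: for $x,y\in U$,
\begin{equation}\label{eq:bounds}
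d^y_n(\tau)=m\ \wedge\ \Th_{\max(n,m)}(x)=\Th_{\max(n,m)}(y)
\quad\Longrightarrow\quad d^x_n(\tau)=m.
\end{equation}
The reason for including $d^x_n$ in $D_n(x)$ is that $\Th_n(x)$ alone does not
determine it.

\begin{definition}\label{def:norms}
For $x\in U$ put
\[
p_n(x):=\bigl\la\beta(x),\ D_n(x),\ c^x_0(0),c^x_0(1),\dots,c^x_n(n)\bigr\ra,
\]
where the functions $c^x_k(j)$ with $k,j\leq n$ are listed in a fixed order.
Order these tuples lexicographically, using the order of the ordinals in the
first coordinate, $\lhd$ in the second, and $<_z$ in the others. Let
$\varphi_n(x)$ be the rank of $p_n(x)$ in the well-ordered set
$\{p_n(y):y\in U\}$.
\end{definition}

At most $\lambda$ of these tuples have a given first coordinate, and
$\beta(x)<\lambda^+$. So $\varphi_n$ maps $U$ into $\lambda^+$.

\section{Verification}\label{sec:verification}

\subsection{The limit property}

\begin{proposition}\label{prop:limit}
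The sequence $(\varphi_n:n<\omega)$ has the limit property.
\end{proposition}

\begin{proof}
Suppose that $x_i\in U$, $x_i\to x$, and that each sequence
$(\varphi_n(x_i):i<\omega)$ is eventually constant. Then $\beta(x_i)$,
$\Th_n(x_i)$, $d^{x_i}_n$ and $c^{x_i}_k(j)$ are eventually constant, for all
$n$, $k$ and $j$. Denote their eventual values by $\beta^*$, $\Th^*_n$,
$d^*_n$ and $c^*_{k,j}$, and put $\Th^*:=\bigcup_n\Th^*_n$. An $\Ll$-sentence
in $\Th^*$ is true in $M_{x_i}$ for all large $i$. Any other $\Ll$-sentence is
false in $M_{x_i}$ for all large $i$.

\emph{Step 1: The limit model.} Take the ultraproduct of the $M_{x_i}$ by a
nonprincipal ultrafilter on $\omega$. Let $N$ be the substructure which
consists of the classes $[\tau]$ of the sequences $(\tau^{x_i}:i<\omega)$,
where $\tau$ is a term. The terms provide least witnesses, so $N$ is an
elementary substructure by the Tarski--Vaught test. Thus $N\models\Th^*$.

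\emph{Step 2: Values in $L[z]$ stabilize.} Let $\tau$ be an $\Ll_n$-term such
that $N\models\tau\in L[\dot Z]$, and put $m:=d^*_n(\tau)$. For large $i$ we
have $d^{x_i}_n(\tau)=m$ and
$\Th_{\max(n,m)}(x_i)=\Th^*_{\max(n,m)}$. Fixing one such $i$, we find
$k,j\leq m$ and $\xi<\lambda_m$ such that the sentence
$\tau=\dot c_{k,j}(\dot\xi)$ belongs to $\Th^*$. Consequently
\[
\tau^{x_i}=c^{x_i}_k(j)(\xi)=c^*_{k,j}(\xi)\qquad\text{for all large }i.
\]
We may therefore define
\[
\sigma\colon L[\dot Z]^N\to L_{\beta^*}[z],\qquad
\sigma([\tau]):=\text{the eventual value of }\tau^{x_i}.
\]
The map $\sigma$ is well defined. It sends the ordinals of $N$ to ordinals
below $\beta^*$, preserving their order, and it carries the order $<_z$ of $N$
to the true order $<_z$.

\emph{Step 3: $N$ is isomorphic to $M_x$.} By Step~2 the ordinals of $N$ are
well-ordered. Moreover, $N$ satisfies that every set belongs to some
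$L_\gamma[\dot Z,\dot X]$, and that the elements of a set appear earlier than
the set itself. So $N$ is well-founded, and we identify it with its transitive
collapse.

If $N\models\tau\in\dot\lambda$, then by Step~2 the sequence $\tau^{x_i}$ has
an eventual value $\xi<\lambda$, so $N\models\tau=\dot\xi$. Hence
$\dot\xi^N=\xi$ for all $\xi\leq\lambda$. It follows that $\dot Z^N=z$.
Likewise $\dot X^N$ is a function from $\omega$ to $\lambda$ whose value at $n$
is the eventual value of $x_i(n)$, so $\dot X^N=x$. By
Fact~\ref{fact:levels}, $N=\Mm_\beta(x)$ for some limit ordinal
$\beta>\lambda$. Since $\Theta\in\Th^*$, Lemma~\ref{lem:level}(c) gives
$x\in U$ and $N=M_x$. In particular $[\tau]=\tau^x$ for every term $\tau$.

\emph{Step 4: Comparing the norms.} By Step~3, $\Th_n(x)=\Th^*_n$ for every
$n$. Applying \eqref{eq:bounds} with $y=x_i$ for large $i$, we get
$d^x_n=d^*_n$. Thus $D_n(x)$ equals the eventual value of $D_n(x_i)$.

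The map $\sigma$ embeds $\beta(x)$ into $\beta^*$, so $\beta(x)\leq\beta^*$.
Its domain $L_{\beta(x)}[z]$ is an initial segment of the well-order $<_z$, and
it preserves this order. Hence $u\leq_z\sigma(u)$ for all $u$ in the domain.
In particular
\[
c^x_k(j)\leq_z\sigma([\dot c_{k,j}])=c^*_{k,j}\qquad(k,j<\omega).
\]
So every coordinate of $p_n(x)$ is at most the corresponding coordinate of the
eventual value of $p_n(x_i)$. Therefore $\varphi_n(x)\leq\varphi_n(x_i)$ for
all large $i$.
\end{proof}

\subsection{The complexity of the norms}

\begin{proposition}\label{prop:complexity}
Every $\varphi_n$ is a $\lP^1_1$-norm.
\end{proposition}

\begin{proof}
Let $\chi(\beta,x,y)$ say that $\beta>\lambda$ is a limit ordinal and that
\begin{enumerate}[label=(\roman*)]
\item $\Mm_\beta(x)\models\Theta$;
\item $\Mm_\gamma(y)\not\models\Theta$ for every limit ordinal $\gamma$ with
$\lambda<\gamma<\beta$;
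\item if $\Mm_\beta(y)\models\Theta$, then $p_n(x)\leq p_n(y)$.
\end{enumerate}
In (iii) the two tuples are read off from the structures $\Mm_\beta(x)$ and
$\Mm_\beta(y)$, using their satisfaction relations and the sequence
$(\lambda_m)$, and they are compared by means of $\lhd$ and $<_z$. By (Z3),
$\chi$ is therefore uniformly $\Delta_1$, in the parameters $\lambda$ and $z$,
over the admissible sets which contain $\lambda$, $z$, $x$ and $y$.

The first coordinate of $p_n(x)$ is $\beta(x)$. So Lemma~\ref{lem:level}(c)
gives
\[
x\leq^*_{\varphi_n}y\iff\exists\beta\ \chi(\beta,x,y).
\]
The only possible witness is $\beta(x)$, and by Lemma~\ref{lem:level}(a) it
belongs to $A_x\subseteq A_{(x,y)}$. Hence
\[
x\leq^*_{\varphi_n}y\iff A_{(x,y)}\models\exists\beta\ \chi(\beta,x,y),
\]
and this relation is $\lP^1_1$ by Lemma~\ref{lem:sigma1}. For
$<^*_{\varphi_n}$, use the strict inequality in (iii).
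\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $U$ was an arbitrary $\lP^1_1$ set. By
Propositions~\ref{prop:limit} and~\ref{prop:complexity}, $(\varphi_n)$ is a
$\lP^1_1$-scale on $U$. This proves (1), and Fact~\ref{fact:scale-unif} gives
(2) and (3).

For (4), consider the tree
\[
S:=\{(x\res n,\la\varphi_0(x),\dots,\varphi_{n-1}(x)\ra):x\in U,\ n<\omega\}
\]
on $\lambda\times\lambda^+$. It is definable over $H(\lambda^+)$ from $z$, and
its projection contains $U$. If $(x,f)$ is a branch of $S$, choose $x_n\in U$
with $x_n\res n=x\res n$ and $\varphi_m(x_n)=f(m)$ for $m<n$. Then $x\in U$ by
the limit property. So $S$ projects to $U$. A tree for a projection of $U$ is
obtained by pairing the projected coordinate with the ordinal coordinate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) Let $a\subseteq\kappa$, where $\kappa<\lambda$ is an infinite cardinal, and
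suppose that $a^\#$ does not exist. By Jensen's covering lemma \cite{DJ},
relativized to $a$, every set $X$ of ordinals is contained in a set
$Y\in L[a]$ with $|Y|\leq|X|+\kappa^+$. If $(\lambda^+)^{L[a]}$ were less than
$\lambda^+$, it would have cofinality less than $\lambda$. It would then have a
cofinal subset in $L[a]$ of order type less than $\lambda$, although it is
regular in $L[a]$. So Theorem~\ref{thm:main} applies with $z=a$. For the last
assertion, recall that $0^\#$ does not exist in any set-generic extension of
$L$.

(2) Let $z\subseteq\lambda$ code $w$, the sequence $(\lambda_n)$ and a copy of
$(H,\in)$. In $L[z]$ the cardinal $\lambda$ has countable cofinality and
$H(\lambda)=H$ has size $\lambda$, so $\lambda$ is a strong limit there. The
hypothesis of Theorem~\ref{thm:main} holds trivially in $L[z]$.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{remark}
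The assumption $(\lambda^+)^{L[z]}=\lambda^+$ enters the proof only in Step~1
of Lemma~\ref{lem:external}, where it provides a level of $L[z]$ at or above
$\alpha(x)$ over which a new subset of $\nu$ is defined. If $z^\#$ exists and
$\alpha(x)$ is large enough, there is no such level. One would then like to
replace $L[z]$ by a core model. The difficulty is that the norms must be
computed in $A_x$, and $A_x$ contains every short level of $L[z]$ but need not
contain every short mouse.
\end{remark}

\begin{question}
Does $\ZFC$ prove that $\lP^1_1$ has the uniformization property for every
singular strong limit cardinal $\lambda$ of countable cofinality?
\end{question}

\begin{question}
Does $\lP^1_1$ have the scale property if there is no inner model with a Woodin
cardinal?
\end{question}

\end{document}
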